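\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\tA}{\mathbb{A}}
\newcommand{\tB}{\mathbb{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
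\newcommand{\up}{{\uparrow}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\rwkl}{\mathsf{RWKL}}
\newcommand{\wwkl}{\mathsf{WWKL}}
\newcommand{\dnr}{\mathsf{DNR}}
\newcommand{\rcolor}{\mathsf{RCOLOR}}
\newcommand{\lrcsp}{\mathsf{LRCSP}}
\newcommand{\lrsat}{\mathsf{LRSAT}}
\newcommand{\af}{\mathsf{AF}}

\title[Partial solutions to constraint satisfaction problems]
{The logical strength of partial solutions to constraint satisfaction problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To each finite relational structure we attach a Ramsey-type principle, which asks for an infinite partial solution to a finitely satisfiable system of constraints over that structure. We prove that this principle is provable in $\rca$ exactly when the structure has width one, that it yields diagonally non-recursive functions exactly when the structure does not have bounded width, and that it is equivalent to Ramsey-type weak K\"onig's lemma exactly when the structure lies on the NP-complete side of the Bulatov--Zhuk dichotomy. In particular, Ramsey-type graph $2$-coloring does not imply $\dnr$, and it does not imply Ramsey-type weak K\"onig's lemma even together with weak weak K\"onig's lemma. This answers two questions of Bienvenu, Patey, and Shafer.
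\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the question \emph{how does the difficulty of finding an infinite partial solution to a system of constraints depend on the kind of constraints allowed?} Graph coloring is the basic example. If every finite subgraph of an infinite graph is $k$-colorable, then there is an infinite set of vertices that can consistently be given a single color. This statement is called $\rcolor_k$. It is modeled on Flood's Ramsey-type weak K\"onig's lemma $\rwkl$~\cite{Fl}, which asks for an infinite set on which some path through a given infinite binary tree is constant.

Flood proved that $\rwkl$ implies $\dnr$, the existence of diagonally non-recursive functions. Bienvenu, Patey, and Shafer~\cite{BPS} proved that $\rcolor_k$ is equivalent to $\rwkl$ for every $k\ge 3$ and that weak weak K\"onig's lemma $\wwkl$ does not imply $\rcolor_2$. Consequently $\dnr$ does not imply $\rwkl$, which was also shown by Flood and Towsner~\cite{FT}. Patey~\cite{P2} extended the separation to diagonally non-recursive functions bounded by any recursive order, and the weakness of random oracles for $\rcolor_2$ is revisited in~\cite{Typ}. These results say that $\rcolor_2$ is hard to prove. They leave open whether $\rcolor_2$ implies $\rwkl$, or even $\dnr$ \cite[Questions~5.15 and~5.16]{BPS}. For Boolean constraints, Patey~\cite{P1} showed that every localized Ramsey-type satisfiability principle is provable in $\rca$ or is equivalent to one of four statements: $\rcolor_2$, the principle for $2$-clauses, the principle for linear equations, and $\rwkl$. He left open whether the four are distinct.

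We answer both questions of~\cite{BPS} negatively (Corollary~\ref{cor:color}), and we answer the same questions for every finite constraint language on every finite domain. For a finite relational structure $\tA$, let $\lrcsp(\tA)$ be the localized Ramsey-type principle for constraints over $\tA$ (Definition~\ref{def:lrcsp}). It always follows from $\rwkl$, and for the complete graph $K_k$ it is equivalent to $\rcolor_k$. Our main result, Theorem~\ref{thm:main}, is that over $\rca$,
\begin{itemize}
\item $\lrcsp(\tA)$ is provable if and only if $\tA$ has width one;
\item $\lrcsp(\tA)$ implies $\dnr$ if and only if $\tA$ does not have bounded width;
\item $\lrcsp(\tA)$ implies $\rwkl$ if and only if $\tA$ is not Taylor.
\end{itemize}
If $\mathrm{P}\ne\mathrm{NP}$, the last item says that $\lrcsp(\tA)$ is equivalent to $\rwkl$ precisely when the finite constraint satisfaction problem of $\tA$ is NP-complete. Moreover, $\rwkl$ does not follow from $\wwkl$ and the principles of all Taylor structures taken together (Theorem~\ref{thm:models}). The instance used in~\cite{BPS} to separate $\wwkl$ from $\rwkl$ is a bipartite graph, so this stronger separation needs a different hard instance.

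Two of these dividing lines are known to matter for \emph{complete} solutions in set theory without choice. K\'atay, T\'oth, and Vidny\'anszky~\cite{KTV} proved that compactness for $\tA$ implies the ultrafilter lemma exactly when $\tA$ is not Taylor. Compactness for $\tA$ is provable in $\mathsf{ZF}$ if $\tA$ has width one~\cite{RTW} and yields non-measurable sets otherwise~\cite{Ta}. In second-order arithmetic, complete solutions do not detect the Taylor line, since $2$-coloring already has the strength of weak K\"onig's lemma (see~\cite[Theorem~5.1]{BPS}).

Section~\ref{sec:back} collects the results that we quote. Section~\ref{sec:lrcsp} introduces the principles, settles the case of width one, and proves the implications. In Section~\ref{sec:af} we isolate a statement $\af$ about preorders and solve it by a forcing that adds no diagonally non-recursive function. That section suffices for the questions on $\rcolor_2$ and uses no algebra. In Section~\ref{sec:alg} we use Zhuk's strong subalgebras to obtain partial solutions from $\af$. In Section~\ref{sec:tree} we build a tree that resists both $\af$ and randomness. The classification is assembled in Section~\ref{sec:main}.

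\subsection{Basic notation}
We write $\Nb$ for the numbers of a model of second-order arithmetic and $\omega$ for the standard numbers. The $e$th Turing functional is $\Phi_e$, and $W_e^Z$ is the domain of $\Phi_e^Z$. Lebesgue measure on $2^\omega$ is $\lambda$. For finite sets, $F\sqsubseteq E$ means that $F$ is an initial segment of $E$. When $E$ is finite, $\Phi_e^{Z\oplus E}(n){\downarrow}$ means that the computation halts and asks about membership in $E$ only for numbers bounded by an element of $E$. Such computations persist under end-extension of $E$.

\section{Background}\label{sec:back}

\subsection{Reverse mathematics}
Our base theory is $\rca$; see~\cite{Si}. We identify an $\omega$-model of $\rca$ with its second-order part, a Turing ideal $\cI$. A set is \emph{r.e.\ in $\cI$} if it is r.e.\ relative to a member of $\cI$, and similarly for $\Pi^0_1$ classes. An infinite set that is r.e.\ in $\cI$ has an infinite subset in $\cI$.

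A set $H$ is \emph{homogeneous} for a tree $T\subseteq k^{<\Nb}$ if, for some $c<k$, there are arbitrarily long $\sigma\in T$ with $\sigma(x)=c$ for all $x\in H$ below $|\sigma|$. The principle $\rwkl$ gives every infinite binary tree an infinite homogeneous set. The principle $\rcolor_k$ gives every infinite graph whose finite subgraphs are $k$-colorable an infinite set $H$ of vertices such that every finite subgraph has a $k$-coloring that is $0$ on $H$. For $k=2$ this means that no two vertices of $H$ are joined by a walk of odd length. The principle $\dnr$ gives, for every $Z$, a function $f$ with $f(e)\neq\Phi_e^Z(e)$ for all $e$.

The principle $\wwkl$ is weak K\"onig's lemma for trees of positive measure, and $n\text{-}\wwkl$ is its version for trees recursive in the $(n-1)$st jump of a set. An $\omega$-model satisfies $n\text{-}\wwkl$ if it contains a set $n$-random relative to each of its members~\cite{ADR}. Both $\wwkl$ and $\rwkl$ imply $\dnr$ (see~\cite[Section~2]{BPS}).

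\begin{theorem}[{\cite[Theorem~3.27, Corollary~5.14, Theorem~5.17, Lemma~3.3]{BPS}}]\label{thm:bps}
The following are provable in $\rca$, where $k$ is standard.
\begin{itemize}
\item[(i)] $\rwkl$ implies that every infinite subtree of $k^{<\Nb}$ has an infinite homogeneous set inside any prescribed infinite set.
\item[(ii)] For $k\ge3$, $\rcolor_k$ is equivalent to $\rwkl$.
\item[(iii)] $\rcolor_2$ implies its own version in which $H$ must lie in a prescribed infinite set of vertices.
\item[(iv)] $\dnr$ implies that for every $Z$ there is a function $g$ such that $g(e,m,n)>n$ always, and $g(e,m,n)\notin W_e^Z$ whenever $|W_e^Z|<m$.
\end{itemize}
\end{theorem}

\subsection{Templates and polymorphisms}\label{sec:templates}
A \emph{template} $\tA$ is a finite nonempty set $A$ with finitely many relations. Templates are standard objects, fixed outside the formal theory. A \emph{polymorphism} of $\tA$ is a homomorphism $\tA^n\to\tA$. An operation is \emph{totally symmetric} if its value depends only on the set of its arguments. An operation $w$ of arity at least $3$ is a \emph{weak near-unanimity} (WNU) operation if
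\[
w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y)\qquad\text{for all }x,y.
\]

\begin{definition}
A template has \emph{width one} if it has totally symmetric polymorphisms of all arities. It has \emph{bounded width} if it has WNU polymorphisms of all arities $n\geq3$. It is \emph{Taylor} if it has a WNU polymorphism.
\end{definition}

For finite instances, the first condition characterizes solvability by arc consistency~\cite{DP}, and the second characterizes solvability by local consistency checking~\cite{BK,Z2}. Taylor templates have polynomial-time satisfiability problems, and all other templates have NP-complete ones~\cite{Bu,Z1}. We use only the definitions by polymorphisms.

We need two standard facts; see~\cite{BKW}. First, a nonempty relation preserved by all polymorphisms of $\tA$ has a \emph{primitive positive} definition in $\tA$, that is, a definition by an existentially quantified conjunction of atomic formulas. Second, every template is homomorphically equivalent to a \emph{core}, a template all of whose endomorphisms are automorphisms.

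Let $\tA^*$ be the core of $\tA$ expanded by \emph{constants}, meaning all singleton unary relations. Each of the three conditions holds for $\tA$ if and only if it holds for $\tA^*$. Indeed, the identities survive composition with homomorphisms to and from the core, and a polymorphism $f$ of a core preserves the constants once it is composed with the inverse of $x\mapsto f(x,\dots,x)$.

\subsection{Finite algebras}
The \emph{polymorphism algebra} $\bA$ of $\tA$ is the set $A$ with all polymorphisms as operations. If $\tA$ has constants, then $\bA$ is \emph{idempotent}: $f(x,\dots,x)=x$ for every operation $f$. A \emph{subuniverse} is a subset closed under the operations, and it is \emph{nontrivial} if it is nonempty and proper. A relation is \emph{invariant} if it is a subuniverse of a power. A set $R\subseteq D^X$ is \emph{subdirect} if it projects onto $D$ at every coordinate. The class of quotients of subalgebras of $\bA$ is $\HS(\bA)$.

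A \emph{projection algebra} is an algebra with at least two elements all of whose operations are projections. An idempotent algebra is \emph{affine} if its universe can be made a nonzero vector space over some $\mathbb F_p$ so that $x-y+z$ is a term operation and the relation $x_1+x_2=x_3+x_4$ is invariant.

\begin{theorem}[{\cite[Section~4.4]{Z2}; see also \cite{MM}}]\label{thm:wnu}
Let $\bA$ be a finite idempotent algebra.
\begin{itemize}
\item[(i)] $\bA$ has a WNU term operation if and only if $\HS(\bA)$ contains no projection algebra.
\item[(ii)] $\bA$ has WNU term operations of all arities $n\ge3$ if and only if $\HS(\bA)$ contains neither a projection algebra nor an affine algebra.
\end{itemize}
\end{theorem}

Zhuk calls a subuniverse \emph{strong} if it has one of the following \emph{types}: central, PC, or binary absorbing with a given term. The whole universe has every type. Apart from this, we need only the next theorem about these notions.

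\begin{theorem}[{Zhuk \cite[Theorem~3.3, Lemma~3.4, Theorem~3.5]{Z2}}]\label{thm:zhuk}
Let $\bD$ be a finite idempotent algebra.
\begin{itemize}
\item[(i)] If $|D|\geq2$ and $\HS(\bD)$ contains no projection algebra, then $\bD$ has a nontrivial strong subuniverse or an affine quotient.
\item[(ii)] Let $R\subseteq D^2$ be invariant and subdirect, and let $B$ be a subuniverse of type $\tau$. If $\tau$ is not PC, or if $\bD$ has no nontrivial central subuniverse, then $\{d:(\exists b\in B)\,(b,d)\in R\}$ is a subuniverse of type $\tau$.
\item[(iii)] Let $n\ge3$, let $R\subseteq D^n$ be invariant and subdirect, and let $B$ be a strong subuniverse. If $R$ meets $B^{i-1}\times D\times B^{n-i}$ for all $1\le i\le n$, then $R$ meets $B^n$.
\end{itemize}
\end{theorem}

\section{Ramsey-type constraint satisfaction principles}\label{sec:lrcsp}

A \emph{constraint} over $\tA$ is an atomic formula, either $R(x_1,\dots,x_r)$ with $R$ a relation of $\tA$ or $x_1=x_2$. Variables are identified with natural numbers.

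\begin{definition}\label{def:lrcsp}
An \emph{instance} over $\tA$ is a sequence $C_0\subseteq C_1\subseteq\cdots$ of finite sets of constraints, each of which has a solution in $\tA$. A set $H$ is \emph{homogeneous with value $a\in A$} if every $C_t$ has a solution giving the value $a$ to all variables in $H$. The principle $\lrcsp(\tA)$ asserts that for every instance and every infinite $L\subseteq\Nb$, some infinite $H\subseteq L$ is homogeneous with some value.
\end{definition}

Thus the constraints are enumerated and the solution is localized to $L$, as in the principle r.e.-$\lrsat$ of~\cite{BPS}. Patey's classification~\cite{P1} is also stated for localized principles.

\begin{remark}
Equalities are only a convenience. To remove them, close the other constraints of $C_t$ under the equivalence relation generated by the equalities of $C_t$. Given a solution of the result that is constant on $H$, choose a representative of each class, in $H$ when possible, and give each variable the value of its representative. This solves $C_t$ with the same value on $H$.
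\end{remark}

\begin{proposition}\label{prop:upper}
For every template $\tA$, $\rca\vdash\rwkl\to\lrcsp(\tA)$. For every $k\geq2$, $\rca\vdash\lrcsp(K_k)\leftrightarrow\rcolor_k$.
\end{proposition}

\begin{proof}
For the first statement, apply Theorem~\ref{thm:bps}(i) to the tree of those $\sigma\in A^{<\Nb}$ that satisfy every constraint of $C_{|\sigma|}$ whose variables are below $|\sigma|$. Listing the edges of a graph shows that $\lrcsp(K_k)$ implies $\rcolor_k$. For $k\ge3$ the converse follows from Theorem~\ref{thm:bps}(ii). For $k=2$, turn an instance into a graph by replacing each constraint $x\ne y$ by a path of length $3$, and each constraint $x=y$ by a path of length $2$, through new vertices that code the stage at which the constraint appears. Then apply Theorem~\ref{thm:bps}(iii).
\end{proof}

\subsection{Changing the template}
The usual reductions between finite constraint satisfaction problems carry over to partial solutions.

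\begin{lemma}\label{lem:core}
$\rca\vdash\lrcsp(\tA)\leftrightarrow\lrcsp(\tA^*)$.
\end{lemma}

\begin{proof}
Homomorphically equivalent templates have the same instances and the same homogeneous sets, so assume that $\tA$ is a core. Only the forward implication needs proof. Given an instance $(C_t)$ over $\tA^*$, add a variable $v_a$ for each $a\in A$, add the constraint $R(v_{a_1},\dots,v_{a_r})$ for each tuple $(a_1,\dots,a_r)$ of each relation $R$ of $\tA$, and replace each constraint $x\in\{a\}$ by $x=v_a$. This is an instance over $\tA$. If $s$ solves its $t$th set, then $\alpha\colon a\mapsto s(v_a)$ is an automorphism and $\alpha^{-1}\circ s$ solves $C_t$. So if $H\subseteq L$ is homogeneous for the new instance, then every $C_t$ has a solution that is constant on $H$. As $A$ is a standard finite set and the $C_t$ increase, one value works for all $t$.
\end{proof}

\begin{lemma}\label{lem:interpret}
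Let $\tA$ have constants, let $\bB$ be a quotient of a subalgebra of a finite power of $\bA$, and let $\tB$ be a template on $B$ whose relations are nonempty and invariant in $\bB$. Then $\rca\vdash\lrcsp(\tA)\to\lrcsp(\tB)$.
\end{lemma}

\begin{proof}
Let $\pi\colon D\to B$ be the quotient map, where $D\subseteq A^m$. The set $D$ and the preimages under $\pi$ of equality and of the relations of $\tB$ are invariant in $\bA$. Fix primitive positive definitions of them. Given an instance $(C_t)$ over $\tB$, replace each variable $x$ by variables $x^1,\dots,x^m$. At stage $t$, require $(x^1,\dots,x^m)\in D$ for all $x\le t$, and require the preimage of each constraint in $C_t$. Writing out the definitions, with new variables for the quantified ones, gives an instance over $\tA$.

Put $H_0=L$. For $j=1,\dots,m$ in turn, apply $\lrcsp(\tA)$ to the current instance and $\{x^j:x\in H_{j-1}\}$. This gives an infinite $H_j\subseteq H_{j-1}$ such that $\{x^j:x\in H_j\}$ is homogeneous with some value $a_j$. Add to the $t$th set the constraints $x^j\in\{a_j\}$ for $x\in H_j$ with $x\le t$. By homogeneity the result is again an instance. After $m$ steps we have $(a_1,\dots,a_m)\in D$, and $H_m$ is homogeneous for $(C_t)$ with value $\pi(a_1,\dots,a_m)$.
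\end{proof}

\subsection{Templates of width one}
The first half of the next theorem extends Patey's result for Horn formulas~\cite{P1}.

\begin{theorem}\label{thm:one}
If $\tA$ has width one, then $\rca\vdash\lrcsp(\tA)$. Otherwise $\lrcsp(\tA)$ fails in the $\omega$-model of recursive sets.
\end{theorem}

\begin{proof}
Suppose that $\tA$ has width one. Fix a totally symmetric polymorphism $f$ whose arity $N$ is at least $|A|$ and at least the size of every relation. For nonempty $D\subseteq A$, let $h(D)$ be the value of $f$ on the tuples whose set of entries is $D$. Given an instance, let $D_t(x)$ be the set of values that $x$ takes in solutions of $C_t$. These sets are nonempty and decrease with $t$. The assignment $x\mapsto h(D_t(x))$ solves $C_t$. To check a constraint $R(x_1,\dots,x_r)$, list the tuples that solutions of $C_t$ give to $(x_1,\dots,x_r)$, with repetitions so that there are $N$ of them, and apply $f$.

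Choose $D\subseteq A$ of least size such that $\exists t\,(D_t(x)\subseteq D)$ holds for unboundedly many $x\in L$. All sufficiently large such $x$ have $D_t(x)=D$ for all large $t$. Since the condition on $x$ is $\Sigma^0_1$, there is an infinite set $H$ of these $x$. Given $t$, use $\Sigma^0_1$ bounding to find $u\ge t$ with $D_u(x)=D$ for all $x\in H$ occurring in $C_t$. The solution $x\mapsto h(D_u(x))$ gives all these variables the value $h(D)$. Hence $H$ is homogeneous.

Now suppose that $\tA$ has no totally symmetric polymorphism of some arity $n\geq2$. By Lemma~\ref{lem:core} we may assume that $\tA$ has constants. The $n$-ary polymorphisms form a subalgebra $\bB$ of $\bA^{A^n}$. For a surjection $\pi\colon\{1,\dots,n+1\}\to\{1,\dots,n\}$, write $f^\pi(x_1,\dots,x_n)=f(x_{\pi(1)},\dots,x_{\pi(n+1)})$. For two such surjections, the relation
\[
R_{\pi,\rho}=\{(f^\pi,f^\rho): f\text{ is an $(n+1)$-ary polymorphism}\}\subseteq B^2
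\]
is invariant. It is subdirect because $\pi$ and $\rho$ have right inverses.

Suppose that $(b,b)$ belongs to every $R_{\pi,\rho}$. Letting $\rho$ be $\pi$ followed by a permutation shows that $b$ is symmetric. If $n\ge3$, then taking $\pi=(1,2,3,3,4,\dots,n)$ and $\rho=(1,1,2,3,4,\dots,n)$ gives an $f$ with
\[
b(x,x,y,\bar z)=f(x,x,y,y,\bar z)=b(x,y,y,\bar z).
\]
So a repeated argument can pass one of its occurrences to any other argument. Whether $n=2$ or $n\geq3$, it follows that $b$ is totally symmetric, a contradiction. Hence for each $b\in B$ we can choose a subdirect invariant $R_b\subseteq B^2$ omitting $(b,b)$.

By Lemma~\ref{lem:interpret}, it is enough to build a recursive instance over $(B;(R_b)_{b\in B})$ with no infinite r.e.\ homogeneous set. Regard the constraints as edges of a graph on $\omega$, and number the pairs $(e,b)\in\omega\times B$. At each stage, take the least $j$, numbering $(e,b)$ say, that has not acted and for which we have seen $x,y\in W_e$ in different components, both with minimum above $j$. If there is such a $j$, it acts by adding the constraint $R_b(x,y)$.

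The graph is always a forest and the relations are subdirect, so each finite set of constraints is solvable. The component of $i$ changes only when some $j<i$ acts, so all components of the final graph are finite. If $W_e$ is infinite, it therefore meets infinitely many components, and every pair $(e,b)$ eventually acts. Then $W_e$ is not homogeneous with any value.
\end{proof}

\subsection{Templates that imply $\dnr$ or $\rwkl$}
The coding by linear equations below is the one Patey~\cite{P1} uses over $\mathbb F_2$.

\begin{proposition}\label{prop:lower}
If $\tA$ is not Taylor, then $\rca\vdash\lrcsp(\tA)\to\rwkl$. If $\tA$ does not have bounded width, then $\rca\vdash\lrcsp(\tA)\to\dnr$.
\end{proposition}

\begin{proof}
We may assume that $\tA$ has constants. If $\tA$ is not Taylor, then $\HS(\bA)$ contains a projection algebra. Any three elements of its square form a subalgebra in which $\neq$ is invariant. Lemma~\ref{lem:interpret} gives $\lrcsp(K_3)$, and hence $\rwkl$ and $\dnr$.

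If $\tA$ is Taylor and does not have bounded width, then $\HS(\bA)$ contains an affine algebra over some $\mathbb F_p$. Fix a nonzero element $c$ of it. The relations $\{0\}$, $\{c\}$, and $x+y=z$ are invariant, so Lemma~\ref{lem:interpret} applies to them. With auxiliary variables for partial sums, they express every equation $\sum_{x\in E}x=c$.

Let $Z$ be given, let $L$ be the set of even variables, and reserve the odd variables for partial sums. Whenever $\Phi_e^Z(e)$ converges to the code of a set $E_e\subseteq L$ of size $p^{e+1}$, enumerate the equation $\sum_{x\in E_e}x=c$. Since $p^{e+1}>\sum_{i<e}p^{i+1}$, the set $E_e$ has a variable that lies in no $E_i$ with $i<e$. So any finitely many of the equations can be solved in order of increasing $e$. Let $H\subseteq L$ be infinite and homogeneous with value $a$. No $E_e$ is contained in $H$, because $p^{e+1}a=0\neq c$. The function sending $e$ to the code of the first $p^{e+1}$ elements of $H$ is therefore diagonally non-recursive relative to $Z$.
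\end{proof}

\section{The weakness of Ramsey-type graph 2-coloring}\label{sec:af}

In a bipartite graph, homogeneity of a finite set is a $\Pi^0_1$ property. There is, however, a $\Sigma^0_1$ property that guarantees it, namely that all the vertices are joined by walks of even length. We formulate a principle that retains only this feature, and we show that it has very weak solutions.

Let $\preceq$ be a preorder on a set $X$. The \emph{cone} of $x$ is $\up x=\{y\in X:x\preceq y\}$. An \emph{antichain} is a set in which no two distinct elements are comparable. If $\cU$ is a family of finite sets, then a set is \emph{$\cU$-free} if it has no subset in $\cU$.

\begin{definition}
An \emph{$\af$-instance relative to $Z$} consists of an infinite $Z$-recursive set $X$, a $Z$-r.e.\ preorder on $X$, and a $Z$-r.e.\ family $\cU$ of finite sets such that every cone is $\cU$-free. A \emph{solution} is an infinite $H\subseteq X$ that is an antichain or is $\cU$-free. A Turing ideal \emph{satisfies $\af$} if it contains a solution to every instance relative to any of its members.
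\end{definition}

\begin{definition}
A function $f\colon\omega\to\omega$ \emph{avoids} $S\subseteq\omega^2$ if $(n,f(n))\notin S$ for all $n$. A set $Z_1\ge_T Z$ is \emph{tame over $Z$} if every $Z$-r.e.\ set that is avoided by a $Z_1$-recursive function is avoided by a $Z$-recursive function.
\end{definition}

\begin{theorem}\label{thm:tame}
Every $\af$-instance relative to $Z$ has a solution $H$ such that $Z\oplus H$ is tame over $Z$.
\end{theorem}

We will look for convergent computations only inside cones. When the search fails, we force divergence by adding the convergent sets to $\cU$. When it succeeds, we have an infinite r.e.\ list of possible extensions, and we must show that one of them respects the earlier additions to $\cU$. Hirschfeldt and Shore~\cite{HiS} use such a list in proving that the chain-antichain principle does not imply $\dnr$. For equivalence relations, hypothesis $(*)$ below is essentially the \emph{darkness} of Andrews and Sorbi~\cite{AS}.

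\begin{proof}
If there is an infinite $Z$-r.e.\ antichain, then there is a $Z$-recursive solution. So assume that
\begin{equation}\tag{$*$}
\text{every infinite $Z$-r.e.\ subset of $X$ has two distinct comparable elements.}
\end{equation}
A \emph{condition} is a triple $(F,Y,\cV)$ such that
\begin{itemize}
\item $F\subseteq X$ is finite;
\item $Y\subseteq X$ is infinite, $Z$-r.e., and closed downward under $\preceq$;
\item $\cV$ is a $Z$-r.e.\ family of finite sets;
\item $F\cup\up y$ is $\cV$-free for all but finitely many $y\in Y$.
\end{itemize}
In particular $F$ is $\cV$-free. A condition $(F',Y',\cV')$ \emph{extends} $(F,Y,\cV)$ if $F\sqsubseteq F'$, $Y'\subseteq Y$, and $\cV\subseteq\cV'$. We build a sequence of successive extensions of the condition $(\emptyset,X,\cU)$ and let $H$ be the union of the first coordinates. Then $H$ is $\cV$-free for every $\cV$ that occurs in the sequence.

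\begin{claim*}
Let $(F,Y,\cV)$ be a condition. Let $(y_i,E_i)_{i\in\omega}$ be a $Z$-recursive sequence in which the $y_i$ are distinct elements of $Y$ and the $E_i$ are finite sets with $F\sqsubseteq E_i\subseteq F\cup\up y_i$. Then $(F,Y,\cV)$ has an extension of the form $(E_i,Y',\cV)$.
\end{claim*}

\begin{proof}
Suppose not. Fix $b$ such that $F\cup\up y$ is $\cV$-free for all $y\in Y$ with $y>b$. We define infinite, downward closed, uniformly $Z$-r.e.\ sets $Y\supseteq Y_0\supseteq Y_1\supseteq\cdots$, beginning with
\[
Y_0=\{y\in X:\exists i\,(y\preceq y_i)\}.
\]
Given $Y_j$, search for a number $z_j\in Y_j$ larger than $b$ and than $z_0,\dots,z_{j-1}$, and for an $i(j)$ with $z_j\preceq y_{i(j)}$. Note that $E_{i(j)}\subseteq F\cup\up z_j$. Put
\[
Y_{j+1}=\{y\in Y_j: E_{i(j)}\cup\up y\text{ is not $\cV$-free}\}.
\]
This set is $Z$-r.e., with an index found effectively. It is closed downward because moving down enlarges the cone. It is infinite because otherwise $(E_{i(j)},Y_j,\cV)$ would be an extension of the required form.

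The set $\{z_j:j\in\omega\}$ is infinite and $Z$-recursive. By $(*)$ there are $j<k$ such that $z_j$ and $z_k$ are comparable. One of the two, call it $z$, satisfies $\up z_j\cup\up z_k\subseteq\up z$. Then
\[
E_{i(j)}\cup\up z_k\subseteq F\cup\up z .
\]
The right side is $\cV$-free because $z\in Y$ and $z>b$. The left side is not, because $z_k\in Y_{j+1}$. This is a contradiction.
\end{proof}

Applying the claim with $E_i=F\cup\{y_i\}$, where the $y_i\in Y$ are larger than all elements of $F$, we can always lengthen $F$. Doing so infinitely often makes $H$ infinite.

Next fix an index $e$ and a $Z$-r.e.\ set $S$ that is avoided by some function but by no $Z$-recursive function. We extend a given condition $(F,Y,\cV)$ so as to ensure that $\Phi_e^{Z\oplus H}$ is not a total function avoiding $S$. There are countably many pairs $(e,S)$, so this will finish the proof. Let
\[
\cW_n=\{E\text{ finite}:F\sqsubseteq E\text{ and }\Phi_e^{Z\oplus E}(n){\downarrow}\}.
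\]

Case 1: $(F,Y,\cV\cup\cW_n)$ is a condition for some $n$. Pass to this condition. No initial segment of $H$ belongs to $\cW_n$, so $\Phi_e^{Z\oplus H}(n)$ diverges.

Case 2: otherwise. Then for each $n$ there are infinitely many $y\in Y$ such that $F\cup\up y$ has a subset in $\cW_n$. Recursively in $Z$, find $y_0<y_1<\cdots$ in $Y$ and sets $E_n\in\cW_n$ with $E_n\subseteq F\cup\up y_n$. The function $g(n)=\Phi_e^{Z\oplus E_n}(n)$ is total and $Z$-recursive. The $Z$-r.e.\ set $N=\{n:(n,g(n))\in S\}$ is infinite, for otherwise a finite modification of $g$ would avoid $S$. Apply the claim to an enumeration of the pairs $(y_n,E_n)$ with $n\in N$. The resulting extension ensures that $(n,\Phi_e^{Z\oplus H}(n))\in S$ for some $n$.
\end{proof}

\begin{theorem}\label{thm:ideal1}
There is a Turing ideal that satisfies $\af$ and contains no diagonally non-recursive function.
\end{theorem}

\begin{proof}
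Starting with $Z_0=\emptyset$, use Theorem~\ref{thm:tame} to choose $Z_{s+1}=Z_s\oplus H_s$ tame over $Z_s$, arranging that every instance relative to any $Z_s$ is solved by some $H_t$. The ideal generated by the $Z_s$ satisfies $\af$. No recursive function avoids the r.e.\ set $\{(e,v):\Phi_e(e){\downarrow}=v\}$, so by induction no $Z_s$-recursive function does.
\end{proof}

\begin{corollary}\label{cor:color}
$\rca+\rcolor_2$ proves neither $\dnr$ nor $\rwkl$.
\end{corollary}

\begin{proof}
It suffices to show that an ideal $\cI$ satisfying $\af$ satisfies $\rcolor_2$. Given an infinite bipartite graph in $\cI$, let $x\preceq y$ mean that $x$ and $y$ are joined by a walk of even length, and let $\cU$ consist of the pairs joined by a walk of odd length. Cones are $\cU$-free, so there is a solution $H\in\cI$. If $H$ is $\cU$-free, we are done. If $H$ is an antichain, then it has at most two vertices in each component. If only finitely many components contain two, then a tail of $H$ is $\cU$-free. Otherwise, the larger members of the connected pairs in $H$ form an infinite $\cU$-free set that is r.e.\ in $\cI$, and we take an infinite subset of it in $\cI$.
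\end{proof}

\section{Partial solutions for Taylor templates}\label{sec:alg}

We now derive partial solutions from $\af$ for all templates of bounded width, and from $\af$ and $\dnr$ for all Taylor templates. The plan is to shrink the set of permitted values while keeping infinitely many variables. Propagating restrictions of the form $x\in B$, as we do here, is a familiar device in the study of finite instances of bounded width~\cite{BK,Z2}.

Let $D$ be finite and let $R\subseteq D^X$ be closed. For $B\subseteq D$, a set $Y\subseteq X$ is \emph{$B$-consistent} if some $s\in R$ maps $Y$ into $B$. By compactness, this holds if it holds for all finite subsets of $Y$. Write
\[
(x,B)\Rightarrow(y,B')
\]
if every $s\in R$ with $s(x)\in B$ has $s(y)\in B'$. This relation is transitive. Given a family $\cB$ of subsets of $D$, call $B\in\cB$ \emph{terminal on $Y$} if $(x,B)\Rightarrow(y,B')$ fails for all distinct $x,y\in Y$ and all $B'\in\cB$. If $R$ is $\Pi^0_1$ in $\cI$, then by compactness both the relation $\Rightarrow$ and the family of finite sets that are not $B$-consistent are r.e.\ in $\cI$.

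\begin{lemma}\label{lem:terminal}
Let $\cI$ satisfy $\af$, let $X\in\cI$ be infinite, and let $R\subseteq D^X$ be subdirect and $\Pi^0_1$ in $\cI$. Let $\cB$ be a nonempty family of nonempty subsets of $D$. Then there are $B\in\cB$ and an infinite $Y\subseteq X$ in $\cI$ such that $Y$ is $B$-consistent or $B$ is terminal on $Y$.
\end{lemma}

\begin{proof}
Assume that the first alternative never holds. For $B\in\cB$, consider the preorder in which $x\preceq y$ means $(x,B)\Rightarrow(y,B)$, and let $\cU$ be the family of finite sets that are not $B$-consistent. By subdirectness there is an $s\in R$ with $s(x)\in B$, and it shows that $\up x$ is $\cU$-free. Hence $\af$ gives an infinite antichain in $\cI$ inside any infinite subset of $X$ in $\cI$. Treating the members of $\cB$ in turn, we obtain an infinite $Y_0\in\cI$ that is an antichain for all these preorders.

A \emph{chain with pattern $(B_0,\dots,B_m)\in\cB^{m+1}$} is a sequence of distinct $x_0,\dots,x_m\in Y_0$ with
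\[
(x_0,B_0)\Rightarrow(x_1,B_1)\Rightarrow\dots\Rightarrow(x_m,B_m).
\]
By transitivity and the choice of $Y_0$, the $B_i$ are distinct, so $m<|\cB|$. Among the patterns that have infinitely many pairwise disjoint chains, choose one of greatest length, say $(B_0,\dots,B_m)$. There are such patterns, since those with $m=0$ qualify. Every finite set is missed by some chain with this pattern, so a search recursive in a member of $\cI$ lists infinitely many pairwise disjoint ones. Let $Y_1\in\cI$ be an infinite set of last entries of the listed chains.

Suppose that $B_m$ is terminal on no tail of $Y_1$. Then for some $B'\in\cB$ there are infinitely many pairwise disjoint pairs of distinct $x,y\in Y_1$ with $(x,B_m)\Rightarrow(y,B')$. For each pair, append $y$ to the listed chain that ends in $x$. This gives infinitely many pairwise disjoint chains with pattern $(B_0,\dots,B_m,B')$, contrary to the choice of $m$.
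\end{proof}

\begin{lemma}\label{lem:algebra}
Let $\bD$ be a finite idempotent algebra with a WNU term operation and $|D|\ge2$. There is a nonempty family $\cB$ of nontrivial subuniverses with the following property. Let $Y$ be infinite, let $R$ be a closed subdirect subuniverse of $\bD^Y$, and let $B\in\cB$ be terminal on $Y$.
\begin{itemize}
\item[(i)] If $\bD$ has a nontrivial strong subuniverse, then $Y$ is $B$-consistent.
\item[(ii)] Otherwise, for every finite $B$-consistent $F\subseteq Y$ there are fewer than $|D|^{|F|}$ elements $y\in Y$ such that $F\cup\{y\}$ is not $B$-consistent.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), choose a type $\tau$ of which $\bD$ has a nontrivial subuniverse, taking the central type if possible. Let $\cB$ consist of all nontrivial subuniverses of type $\tau$. For distinct $x,y\in Y$, the set $B'=\{s(y):s\in R,\ s(x)\in B\}$ is nonempty, and it has type $\tau$ by Theorem~\ref{thm:zhuk}(ii). Since $(x,B)\Rightarrow(y,B')$ and $B$ is terminal, $B'=D$. So all sets of size at most two are $B$-consistent. A minimal finite set that is not $B$-consistent would thus have size at least three, and the projection of $R$ onto it would contradict Theorem~\ref{thm:zhuk}(iii).

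For (ii), Theorems~\ref{thm:wnu}(i) and~\ref{thm:zhuk}(i) give an affine quotient of $\bD$. Its congruences respect $x-y+z$, so they are partitions into cosets of subspaces. Factoring by a maximal proper congruence, we obtain a simple quotient $\mathbf S=\bD/\theta$ whose universe is a nonzero $\mathbb F_p$-space and which has $x-y+z$ as a term operation. Let $\cB$ be the set of $\theta$-classes. They are subuniverses by idempotence. The image $\bar R$ of $R$ in $S^Y$ is closed under $x-y+z$, so it is a coset of a subspace $W$ of $S^Y$.

Let $x,y\in Y$ be distinct, and let $Q\subseteq S^2$ be the projection of $\bar R$ onto $(x,y)$. The relation
\[
\{(b,b'):\exists a\,[(a,b)\in Q\wedge(a,b')\in Q]\}
\]
is invariant. It is an equivalence relation on $S$ because $Q$ is a subdirect coset. So it is a congruence, and it is either equality or $S^2$. If it were equality, the $\theta$-class of $s(x)$ would determine that of $s(y)$ for $s\in R$, and $B$ would not be terminal. Therefore it is $S^2$, and $Q=S^2$. Thus $W$ projects onto $S^2$ at every pair of distinct coordinates.

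Now let $F$ be finite and $B$-consistent, and let $K$ be the space of those $w\in W$ that vanish on $F$. Suppose that $F\cup\{y\}$ is not $B$-consistent. Then $\{w(y):w\in K\}\neq S$, since otherwise we could add an element of $K$ to a witness for $F$ in $\bar R$ and obtain a witness for $F\cup\{y\}$. Choose a nonzero linear functional $\varphi_y$ on $S$ that vanishes on this proper subspace, and define $\ell_y(w)=\varphi_y(w(y))$ for $w\in W$. The functionals $\ell_y$ vanish on $K$. By the previous paragraph they are nonzero and pairwise distinct. Their number is therefore less than $|W/K|\le|S|^{|F|}\le|D|^{|F|}$.
\end{proof}

\begin{theorem}\label{thm:solve}
Let $\cI$ be a Turing ideal satisfying $\af$, and let $\bA$ be a finite idempotent algebra. Assume either that $\bA$ has WNU term operations of all arities $n\ge3$, or that $\bA$ has a WNU term operation and $\cI$ satisfies $\dnr$. Let $P$ be a nonempty subuniverse of $\bA^\omega$ that is $\Pi^0_1$ in $\cI$, and let $L\in\cI$ be infinite. Then some member of $P$ is constant on an infinite subset of $L$ that belongs to $\cI$.
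\end{theorem}

\begin{proof}
Choose a subuniverse $D$ of least size such that some $s\in P$ maps some infinite $X\subseteq L$ with $X\in\cI$ into $D$. We must show that $|D|=1$. The class
\[
R=\{s{\restriction}X: s\in P\text{ and }s(X)\subseteq D\}
\]
is a nonempty subuniverse of $\bD^X$, and it is $\Pi^0_1$ in $\cI$ by compactness. For each proper subuniverse $D'$ of $\bD$, the set of $x\in X$ at which the projection of $R$ lies in $D'$ is r.e.\ in $\cI$ and $D'$-consistent. By the choice of $D$ it is finite. Delete these finitely many coordinates from $X$ and project $R$ onto the rest. Now $R$ is subdirect.

Suppose that $|D|\ge2$, and let $\cB$ be given by Lemma~\ref{lem:algebra}. By the choice of $D$, no infinite subset of $X$ in $\cI$ is $B$-consistent for any $B\in\cB$. Lemma~\ref{lem:terminal} therefore gives a $B\in\cB$ that is terminal on an infinite $Y\subseteq X$ in $\cI$. We apply Lemma~\ref{lem:algebra} to the projection of $R$ onto $Y$. In case (i), $Y$ is $B$-consistent, which is a contradiction.

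In case (ii), $\bD$ has an affine quotient. By Theorem~\ref{thm:wnu}(ii) and our assumption, $\cI$ satisfies $\dnr$. List $Y$ as $y_0<y_1<\cdots$. For finite $F\subseteq Y$, the set
\[
\{i:F\cup\{y_i\}\text{ is not $B$-consistent}\}
\]
is r.e.\ in a fixed member of $\cI$, uniformly in $F$. It has fewer than $|D|^{|F|}$ elements if $F$ is $B$-consistent. By Theorem~\ref{thm:bps}(iv), a function in $\cI$ takes each such $F$ to an element $y\in Y$, larger than all elements of $F$, for which $F\cup\{y\}$ is $B$-consistent. Iterating from $F=\emptyset$ produces an infinite $B$-consistent subset of $X$ in $\cI$, again a contradiction.
\end{proof}

\section{A hard instance of Ramsey-type weak K\"onig's lemma}\label{sec:tree}

Tameness preserves the impossibility of avoiding an r.e.\ set. To separate $\rwkl$ from $\af$ and $\wwkl$ together, we therefore look for an avoidance problem that $\rwkl$ solves and random oracles do not. The problem will be to name, for each $n$, a set of $n$ large numbers that is not an edge of a certain $2$-colorable hypergraph.

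An \emph{$n$-distribution} is a probability distribution on the $n$-element subsets of $[n,\infty)$ with finite support and rational values. We code these by numbers. A family of finite sets is \emph{$m$-polychromatic} if there is a coloring of $\omega$ with $m$ colors under which every member of the family takes all $m$ colors. By merging colors, such a family is also $m'$-polychromatic for $1\le m'\le m$.

\begin{lemma}\label{lem:recolor}
Let $m\ge2$ and $q\ge3$, and let $n$ satisfy $m(1-1/m)^{n/2}\le1/q$. If $\cF$ is a finite $qm$-polychromatic family and $\mu$ is an $n$-distribution, then there is a subset $\cG$ of the support of $\mu$ such that $\mu(\cG)\ge1-2/q$ and $\cF\cup\cG$ is $m$-polychromatic.
\end{lemma}

\begin{proof}
Write a coloring that witnesses the hypothesis as a pair $(c_1,c_2)$, where $c_1$ has $q$ values and $c_2$ has $m$ values. An $n$-element set has more than half of its elements in at most one color class of $c_1$. So some color class $J$ of $c_1$ satisfies $\mu\{E:|E\cap J|>n/2\}\le1/q$.

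Color $J$ by $c_2$, and color the numbers outside $J$ independently and uniformly with the same $m$ colors. Every member of $\cF$ takes all $m$ colors already on $J$. A set with at least $n/2$ elements outside $J$ misses a color with probability at most $m(1-1/m)^{n/2}\le1/q$. Let $\cG$ consist of the sets in the support of $\mu$ that take all colors. The expected value of $\mu(\cG)$ is at least $(1-1/q)^2\geq1-2/q$, so some outcome is as required.
\end{proof}

\begin{theorem}\label{thm:hypergraph}
There is a $2$-polychromatic r.e.\ family $\cE$ of finite sets such that $\sup_n\mu_n(\cE)=1$ for every recursive sequence $(\mu_n)_{n\in\omega}$ in which $\mu_n$ is an $n$-distribution.
\end{theorem}

\begin{proof}
Let $q_e=e+3$, $m_0=2$, and $m_{e+1}=q_em_e$. We meet the requirements
\[
R_e:\quad\text{if $\Phi_e(n)$ codes an $n$-distribution $\mu_n$ for all $n$, then }\exists n\,[\mu_n(\cE)\ge1-2/q_e].
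\]
This suffices because a recursive sequence has arbitrarily large indices. The idea is that requirements of lower priority keep more colors in reserve, and a requirement of higher priority spends some of these colors when it acts.

We use markers $n_0<n_1<\cdots$, which only move upward. Their initial positions form a recursive sequence with $m_e(1-1/m_e)^{n_e/2}\le1/q_e$ for all $e$. We maintain the following at every stage.
\begin{itemize}
\item Every set enumerated so far lies within one of the intervals $I_e=[n_e,n_{e+1})$.
\item The sets that lie within $I_e$ form an $m_e$-polychromatic family, and this family is empty if $R_e$ has not acted.
\end{itemize}

At stage $s$, look for the least $e\le s$ such that $R_e$ has not acted and $\Phi_e(n_e)$ converges within $s$ steps to the code of an $n_e$-distribution $\mu$. If there is one, then $R_e$ acts as follows. Let $\cF$ be the family of sets enumerated so far that lie in $[n_e,\infty)$. They lie in the disjoint intervals $I_j$ with $j>e$, which can be colored separately, so $\cF$ is $m_{e+1}$-polychromatic. Find by a finite search a family $\cG$ as in Lemma~\ref{lem:recolor}, with $m=m_e$ and $q=q_e$, and enumerate its members into $\cE$. Then shift all markers $n_j$ with $j>e$ upward by a common amount, so that $n_{e+1}$ exceeds every element of every enumerated set. The sets in $I_e$ are now those of $\cF\cup\cG$, the later intervals contain no sets, and the earlier intervals are unchanged. So both properties persist.

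Each requirement acts at most once, and it is met forever once it acts. Hence each marker settles, and every $R_e$ whose hypothesis holds eventually acts. At each stage the enumerated family is $2$-polychromatic, so $\cE$ is $2$-polychromatic by compactness.
\end{proof}

Fix this family $\cE$. Call a set $Z$ \emph{trapped} if $\sup_n\mu_n(\cE)=1$ for every $Z$-recursive sequence in which $\mu_n$ is an $n$-distribution. The empty set is trapped. As in \cite[Theorem~6.10]{BPS}, we handle random oracles by Lebesgue density.

\begin{lemma}\label{lem:trapped}
Let $Z$ be trapped.
\begin{itemize}
\item[(i)] Every set that is tame over $Z$ is trapped.
\item[(ii)] For almost every $X\in2^\omega$, the set $Z\oplus X$ is trapped.
\end{itemize}
\end{lemma}

\begin{proof}
For rational $r<1$, let $S_r$ be the set of pairs $(n,v)$ such that $v$ does not code an $n$-distribution or codes an $n$-distribution $\mu$ with $\mu(\cE)>r$. This set is r.e. A set is trapped exactly when it computes no function avoiding any of the $S_r$. This proves (i).

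If (ii) fails, then for some $e$ and $r$ the class
\[
\mathcal C=\{X:\Phi_e^{Z\oplus X}\text{ is total and avoids }S_r\}
\]
has positive measure. By the Lebesgue density theorem, we may build a finite prefix of $X$ into $e$ and assume that $\lambda(\mathcal C)>3/4$. Given $n$, search recursively in $Z$ for finitely many disjoint cylinders, with union $O_n$ of measure greater than $1/2$, each of which determines a computation $\Phi_e^{Z\oplus X}(n)$ whose output codes an $n$-distribution $\mu_n^X$. Let $\mu_n$ be the average of $\mu^X_n$ over $X\in O_n$. Then $\mu_n$ is an $n$-distribution, and the sequence $(\mu_n)$ is $Z$-recursive. Since $\lambda(O_n\cap\mathcal C)>1/4$, for every $n$ we have
\[
1-\mu_n(\cE)\ \ge\ \int_{O_n\cap\mathcal C}\bigl(1-\mu_n^X(\cE)\bigr)\,d\lambda(X)\ \ge\ \frac{1-r}{4}.
\]
This contradicts that $Z$ is trapped.
\end{proof}

\begin{theorem}\label{thm:ideal2}
There is a Turing ideal that satisfies $\af$ and $n\text{-}\wwkl$ for every $n\geq 1$ but does not satisfy $\rwkl$.
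\end{theorem}

\begin{proof}
Build trapped sets $\emptyset=Z_0\le_TZ_1\le_T\cdots$. At even steps, add a solution to an $\af$-instance as in Theorem~\ref{thm:ideal1}, using Lemma~\ref{lem:trapped}(i). At odd steps, add a set $X$ that is $n$-random relative to $Z_s$ for all $n$ and such that $Z_s\oplus X$ is trapped. Almost every $X$ will do, by Lemma~\ref{lem:trapped}(ii). The ideal $\cI$ generated by the $Z_s$ satisfies $\af$ and every $n\text{-}\wwkl$, and all its members are trapped.

Let $T$ be the set of binary strings $\sigma$ that are constant on no subset of $[0,|\sigma|)$ enumerated into $\cE$ by stage $|\sigma|$. This is a recursive tree, and it is infinite because $\cE$ is $2$-polychromatic. Let $H$ be infinite and homogeneous for $T$. Then $H$ is $\cE$-free. If $\mu_n$ is the point mass on the set of the first $n$ elements of $H\cap[n,\infty)$, then $\mu_n(\cE)=0$ for all $n$. So $H$ is not trapped, and $H\notin\cI$.
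\end{proof}

\section{The strength of Ramsey-type constraint satisfaction}\label{sec:main}

\begin{theorem}\label{thm:models}\leavevmode
\begin{itemize}
\item[(i)] There is an $\omega$-model of $\rca$ in which $\lrcsp(\tA)$ holds for every template $\tA$ of bounded width and $\dnr$ fails.
\item[(ii)] There is an $\omega$-model of $\rca$ in which $\lrcsp(\tA)$ holds for every Taylor template $\tA$, $n\text{-}\wwkl$ holds for every $n\geq1$, and $\rwkl$ fails.
\end{itemize}
In particular, $\rca+\wwkl+\rcolor_2\nvdash\rwkl$.
\end{theorem}

\begin{proof}
Take the ideals of Theorems~\ref{thm:ideal1} and~\ref{thm:ideal2}, and note that the second satisfies $\dnr$. By Lemma~\ref{lem:core} and Section~\ref{sec:templates}, we need only consider templates $\tA$ with constants. For an instance in the ideal, the assignments that satisfy all its constraints form a nonempty subuniverse of $\bA^\omega$ that is $\Pi^0_1$ in the ideal. Any set on which such an assignment is constant is homogeneous. So Theorem~\ref{thm:solve} gives (i) and (ii). Both ideals satisfy $\rcolor_2$ by the proof of Corollary~\ref{cor:color}.
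\end{proof}

\begin{theorem}\label{thm:main}
For every template $\tA$,
\begin{itemize}
\item[(i)] $\rca\vdash\lrcsp(\tA)$ if and only if $\tA$ has width one;
\item[(ii)] $\rca\vdash\lrcsp(\tA)\to\dnr$ if and only if $\tA$ does not have bounded width;
\item[(iii)] $\rca\vdash\lrcsp(\tA)\leftrightarrow\rwkl$ if and only if $\tA$ is not Taylor.
\end{itemize}
\end{theorem}

\begin{proof}
Item (i) is Theorem~\ref{thm:one}. In (ii) and (iii), the implications from right to left are Propositions~\ref{prop:upper} and~\ref{prop:lower}, and their converses follow from Theorem~\ref{thm:models}.
\end{proof}

Theorem~\ref{thm:solve} puts no bound on the arity of constraints. It therefore also applies to Patey's principles $\lrsat(\mathrm{Bijunctive})$ and $\lrsat(\mathrm{Affine})$~\cite{P1}, which allow all conjunctions of $2$-clauses and all systems of linear equations over $\mathbb F_2$, respectively.

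\begin{corollary}\label{cor:boolean}
Over $\rca$, $\lrsat(\mathrm{Bijunctive})$ does not imply $\dnr$, and
\[
\wwkl+\lrsat(\mathrm{Bijunctive})+\lrsat(\mathrm{Affine})
\]
does not imply $\rwkl$.
\end{corollary}

\begin{proof}
Bijunctive relations are preserved by the ternary majority operation, which gives WNU operations of all larger arities by adding dummy variables. Affine relations are preserved by the idempotent WNU operation $x+y+z$. Apply Theorem~\ref{thm:solve} in the same two ideals.
\end{proof}

\section{Summary and open questions}

Table~\ref{tab} displays the four classes of templates that Theorem~\ref{thm:main} distinguishes.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|c|}\hline
Template & Examples & Provable & Gives $\dnr$ & Gives $\rwkl$\\ \hline
width one & Horn $3$-clauses & yes & no & no\\
bounded width, not width one & $K_2$, $2$-clauses & no & no & no\\
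Taylor, not bounded width & linear equations & no & yes & no\\
not Taylor & $K_3$, $3$-clauses & no & yes & yes\\ \hline
\end{tabular}
\medskip
\caption{The principle $\lrcsp(\tA)$ over $\rca$.}\label{tab}
\end{table}

The first and last rows each consist of a single principle up to equivalence. We have not determined the equivalences within the two middle rows. Since $\lrsat(\mathrm{Affine})$ implies $\dnr$~\cite{P1}, Corollary~\ref{cor:boolean} leaves just one possible coincidence among Patey's four Boolean principles.

\begin{question}
Does $\rcolor_2$ imply $\lrsat(\mathrm{Bijunctive})$ over $\rca$?
\end{question}

By \cite[Theorem~6.11]{BPS} and Corollary~\ref{cor:color}, $\rcolor_2$ is incomparable with both $\dnr$ and $\wwkl$. This suggests looking for a fourth dividing line.

\begin{question}
For which templates $\tA$ does $\rca+\wwkl$ prove $\lrcsp(\tA)$?
\end{question}

Our upper bounds apply a fortiori to the unlocalized principles, in which $L=\Nb$. Our lower bounds use localization to keep auxiliary variables out of the homogeneous set.

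\begin{question}
Is $\lrcsp(\tA)$ equivalent over $\rca$ to its restriction to $L=\Nb$, for every template $\tA$?
\end{question}

\end{document}
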